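\documentclass{amsart}
\usepackage{amssymb}

\title[The Exact Range of Linearisations for Stable Maps]{The Exact Range of Linearisations in the GIT Construction of Moduli Spaces of Stable Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pro}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\mhat}{\hat{m}}
\newcommand{\dblq}{/\!/}
\newcommand{\Maps}{\overline{\mathcal{M}}_{g,n}(\Pro^r,d)}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\begin{abstract}
Baldwin and Swinarski present $\Maps$ as a GIT quotient of the closure of the locus $J$ of $a$-canonically embedded stable maps, for large $a$ and a narrow range of linearisations. We determine, for every $a$, exactly which linearisations $L_{m,\mhat,m'_1,\ldots,m'_n}$ have semistable locus $J$. They are cut out by explicit inequalities, and for each of them the construction is valid over $\Spec\Z$. Four elementary moduli spaces aside, the least possible $a$ is $1$ in genus zero, $5$ for $\overline{\mathcal{M}}_g$, and $4$ in every other case.
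\end{abstract}

\maketitle

\section{Introduction}

This paper finds necessary and sufficient conditions for the geometric invariant theory (GIT) construction of Baldwin and Swinarski \cite{BS} to work. In that construction a stable map $f:(C,x_1,\ldots,x_n)\to\Pro^r$ of genus $g$ and degree $d$ is embedded in $\Pro(W)\times\Pro^r$ using
\[
L=\bigl(\omega_C(x_1+\cdots+x_n)\otimes f^*\OO(c)\bigr)^a,\qquad e:=\deg L=a(2g-2+n+cd).
\]
These models form a locus $J$ in a Hilbert scheme of pointed curves. One seeks a linearisation $L_{m,\mhat,m'_1,\ldots,m'_n}$ with $\bar J^{ss}=J$, for then $\bar J\dblq SL(W)\cong\Maps$.

The main theorem of \cite{BS} provides such linearisations over $\mathbb{C}$. It requires $a\ge5$ together with a further inequality, which always holds for $a\geq10$. The $m'_i$ must be equal, and $(\mhat/m,m'_i/m^2)$ must be close to $(\frac{ca}{2a-1},\frac{a}{2a-1})$. Baldwin \cite{B} extended the theorem to $\Z[1/d!]$.

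To describe the exact answer, put
\begin{equation}\label{tau}
\alpha_i=\frac{2m'_i}{m(m-1)},\qquad \beta=\frac{2\mhat}{m-1},\qquad
\tau=\frac{2g-2+\sum\alpha_i+\beta d}{e-g+1}.
\end{equation}
We prove that $\bar J^{ss}=J$ if and only if
\begin{align}
\tau(e'-h)&<2h-1+\textstyle\sum_{i\in A}\alpha_i+\beta d' &&\text{for each type $(h,A,d')$ of tail,}\tag{T}\\
\alpha_i&<1+\tau &&\text{for each $i$,}\tag{P}\\
\tau(a^2-a+2)&<2a-4-4/m &&\text{if $g\geq1$.}\tag{E}
\end{align}
Here a tail is one side of a separating node. It has genus $h$, markings $A$ and degree $d'$, and $e'=a(2h-1+|A|+cd')$. The precise statements are in Section \ref{finish}.

One consequence may be unexpected. Hyeon and Morrison \cite{HM} showed that elliptic tails destabilise $4$-canonical unpointed curves. Since \cite{BS} works by attaching elliptic tails, its method cannot reach $a\le4$; see the discussion in \cite{Sw}. However, (E) depends on $\tau$, and $\tau$ can be varied as soon as $n+d>0$. We find that $4$-canonical models then do construct $\Maps$, while $3$-canonical models never do in positive genus. In genus zero every $a\geq1$ works.

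The closest earlier work is as follows. Swinarski \cite{Sw} proved asymptotic Hilbert stability of smooth pointed curves for many linearisations. Li and Wang \cite{LW} characterised Chow stability of weighted pointed nodal curves of sufficiently large degree, by direct use of the numerical criterion. Giansiracusa, Jensen and Moon \cite{GJM} studied the variation of the Chow construction for pointed curves of genus zero. For unpointed curves with arbitrary polarisation, Bini, Felici, Melo and Viviani \cite{BFMV} analysed the threshold at which elliptic tails give way to cusps; it is $\tau=2/7$ in our notation. The subgroups which make our inequalities necessary come from \cite{G,BS,HM}. Our task is to show that there is no other obstruction.

Like Li and Wang, we check the numerical criterion directly on nodal curves, and we follow them and Mumford \cite{M} in computing multiplicities from Newton polygons. An asymptotic estimate cannot locate the walls for a given $m$, so we prove a bound for the Hilbert weight that holds for every $m\geq2$ (Proposition \ref{bound}). As a by-product, our criterion applies to Hilbert points of low degree, provided that $g=0$, or $m\ge20$, or $a\geq100$. For the finitely many remaining pairs $(a,m)$ we prove only necessity. Those values of $m$ are smaller than any allowed in \cite{BS}.

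The paper is arranged as follows. Section \ref{back} collects background, and Section \ref{range} sets up the numerical criterion. Section \ref{nec} shows that the inequalities are necessary. Section \ref{suff}, the longest, shows that they are sufficient. In Section \ref{finish} we pass to the quotient.

\section{Background Material}\label{back}

Unless another base is named, we work over an algebraically closed field $\Bbbk$ of any characteristic. We write $x_+=\max(x,0)$. A statement in square brackets stands for $1$ if it is true and $0$ if not. All integrals are over $t\in[0,\infty)$.

\subsection{Weighted filtrations}
A basis of a vector space $E$, with an integer weight for each member, defines a filtration: $E_t$ is spanned by the members of weight at most $t$. Let $\wt E$ be the sum of the weights. Subspaces, quotients and tensor products inherit filtrations. The number $\wt$ is additive in exact sequences, and decreases when the $E_t$ are enlarged. If the weights are non-negative, then $\wt E=\int\codim E_t$. This is also the colength of the lattice $\Lambda_E=\sum_j\pi^jE_j[[\pi]]$ in $E[[\pi]]$.

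\subsection{Stable maps and their components}\label{comp}
Fix $c\ge2$ and $a\geq1$. If $g\geq1$ we assume $a\geq3$, since otherwise $L$ does not embed elliptic tails. Then $L$ is very ample on every stable map. Write $H=f^*\OO(1)$.

We assume throughout that some stable map of type $(g,n,d)$ has reducible domain. This sets aside $(0,3,0)$, $(1,1,0)$, $(0,0,1)$ and $(0,1,1)$. The corresponding moduli spaces are, up to a factor $\Pro^r$, a point, the $j$-line, the Grassmannian of lines and its universal line.

{\bf Notation.} Let $Y$ be an irreducible component of $C$, of arithmetic genus $h$, and let $d_Y=\deg_YH$. Let $D$ be the set of points where $Y$ meets other components. Let $S$ be the union of $D$ with the markings on $Y$. Put $k=|D|$, $s=|S|$ and
\[
\kappa=2h-2+s+cd_Y\geq1,\qquad e_Y=\deg_YL=a\kappa .
\]

Given an ordering of the components, let $D'\subset D$ be the set where $Y$ meets its predecessors. If $g=0$ we use only orderings for which always $|D'|\leq1$; any component may come first. In all cases $e_Y-|D'|\geq2h-1$, so that
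\begin{equation}\label{van}
H^1(Y,L^j\otimes H^{j'}(-D'))=0\qquad(j\geq1,\ j'\geq0).
\end{equation}
Filter $H^0(C,L^j\otimes H^{j'})$ by vanishing on initial segments of the ordering. By (\ref{van}), the graded pieces are the spaces $H^0(Y,L^j\otimes H^{j'}(-D'))$.

\subsection{The scheme $J$ and quotients over $\Z$}
Let $W$ be free of rank $e-g+1$. Let $I$ be the Hilbert scheme over $\Z$ of $n$-pointed curves of genus $g$ and bidegree $(e,d)$ in $\Pro(W)\times\Pro^r$. As in \cite[Section 3.1]{BS}, the locally closed subscheme $J\subset I$ parametrises stable maps embedded by the complete linear system of $L$. We write $\bar J$ for its scheme-theoretic closure. The stack of stable maps is $[J/PGL(W)]$. We quote two results.

\begin{theorem}[\cite{AO} Theorem 2.8]\label{ao}
The stack of stable maps is a proper Artin stack over $\Z$ with finite stabilisers, and has a projective coarse moduli scheme $\Maps$.\hfill$\Box$
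\end{theorem}

\begin{theorem}[\cite{Se} Proposition 7 and Theorem 4]\label{sesh}
Let $SL(W)$ act on a projective $\Z$-scheme $X$, with an ample linearisation. Semistability may be tested on geometric fibres. There is a categorical quotient $X^{ss}\to X\dblq SL(W)$, which is surjective and has projective target. Two geometric points have the same image exactly when their orbit closures meet in the semistable locus of the geometric fibre.\hfill$\Box$
\end{theorem}

\section{The Range of Linearisations}\label{range}

\subsection{The numerical criterion}
Let $m\geq2$ and $\mhat,m'_i\geq0$, and identify $W$ with $H^0(C,L)$. The map
\begin{equation}\label{hilb}
\Sym^mW\otimes H^0(\Pro^r,\OO(\mhat))\longrightarrow H^0(C,L^m\otimes H^{\mhat})
\end{equation}
is surjective; see the remark after Proposition \ref{bound}. The \emph{Hilbert point} of the stable map consists of this quotient, with the Pl\"ucker linearisation, and the points $x_i\in\Pro(W)$, with weights $m'_i$.

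As in \cite[Section 4.1]{BS}, there is a constant $m_3$ such that for $m,\mhat\geq m_3$ and $m'_i\geq1$, stability of this point is stability for a very ample linearisation $L_{m,\mhat,m'_1,\ldots,m'_n}$ on $I$. We take $m_3\geq20$.

A one-parameter subgroup filters $W$, and hence the target of (\ref{hilb}). For $p\in C$, let $\rho(p)$ be the least weight of a section not vanishing at $p$. Define
\begin{equation}\label{Phi}
\Phi=(2+\tau)\wt W-\sum_i\alpha_i\rho(x_i)-\frac{\wt H^0(C,L^m\otimes H^{\mhat})-m\wt W}{\binom m2}.
\end{equation}
By (\ref{tau}), adding a constant to all the weights does not change $\Phi$. When $\wt W=0$, the index $\mu$ of \cite[Section 4.3]{BS} is $-\binom m2\Phi$. Thus \emph{the Hilbert point is stable if and only if $\Phi>0$ whenever the weights are not all equal.}

\subsection{Types of tails}
\begin{definition}
Let $0\le h\le g$, $A\subset\{1,\ldots,n\}$ and $0\le d'\le d$. Call $(h,A,d')$ \emph{degenerate} if $h=d'=0$ and $|A|\leq1$. It is a \emph{type of tail} if neither it nor its complement $(g-h,A^c,d-d')$ is degenerate.
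\end{definition}

Every type of tail occurs on some stable map. Adding (T) for a type and for its complement gives $\tau>0$. For a subcurve $Z$, put
\[
\varphi(Z)=\varphi_0\deg_Z\omega_C+\sum_{x_i\in Z}\varphi_i+\varphi_H\deg_ZH,
\]
where
\begin{equation}\label{phis}
\varphi_0=a-\frac12-\frac1\tau,\qquad\varphi_i=a-\frac{\alpha_i}\tau,\qquad\varphi_H=ac-\frac\beta\tau .
\end{equation}
The definition of $\tau$ says that $\varphi(C)=0$. Write $\varphi(h,A,d')=(2h-1)\varphi_0+\sum_A\varphi_i+d'\varphi_H$. Then (T) is equivalent to
\begin{equation}\label{T'}
\tau>0\quad\text{and}\quad|\varphi(h,A,d')|<\tfrac12\ \text{ for every type of tail.}
\end{equation}
If $g\geq1$ then $(1,\emptyset,0)$ is a type of tail, and so
\begin{equation}\label{taubound}
|\varphi_0|<\tfrac12,\qquad\text{that is,}\qquad \frac1a<\tau<\frac1{a-1}.
\end{equation}
For $a=3$, condition (E) demands $\tau<1/4$. Hence (T) and (E) force $a\geq4$ in positive genus.

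\section{GIT Stability Implies the Inequalities}\label{nec}

\begin{proposition}[cf.\ \cite{G}, \cite{BS} Section 5, \cite{HM} Lemma 1]\label{necessary}
If every stable map has a stable Hilbert point, then {\rm(T)}, {\rm(P)} and {\rm(E)} hold.
\end{proposition}

\begin{proof}
Write $M=H^0(C,L^m\otimes H^{\mhat})$.

(T) Let $Z$ be a tail of type $(h,A,d')$ attached at $p$. Give weight $-1$ to the subspace $H^0(Z,L(-p))\subset W$, which has dimension $e'-h$, and weight $0$ to a complement. For $1\le j\le m$ we have $M_{-j}\subset H^0(Z,L^m\otimes H^{\mhat}(-jp))$. This space has dimension $me'+\mhat d'+1-h-j$; to see that $H^1$ vanishes, argue as for (\ref{van}), starting from the component through $p$. Summing over $j$ bounds $\wt M$ from below, and gives
\[
\Phi\leq2h-1+\textstyle\sum_A\alpha_i+\beta d'-\tau(e'-h).
\]

(P) Give weight $0$ to the sections vanishing at $x_i$, and weight $1$ to one other section. Elements of $M_j$ vanish to order $m-j$ at $x_i$. So $\wt M\geq\binom{m+1}2$, and $\Phi\leq1+\tau-\alpha_i$.

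(E) Let $Z$ be a smooth tail of type $(1,\emptyset,0)$, so that $L|_Z=\OO(ap)$. Choose sections on $Z$ vanishing at $p$ to orders $1,\ldots,a-2,a$, and extend them by zero. Give each of them minus its order as weight, and give weight $0$ to a complement. Then $\wt W=-\binom a2-1$. For $j\geq1$ we have $M_{-j}\subset H^0(Z,\OO((ma-j)p))$, so $\wt M\geq-\binom{ma}2-1$. Therefore
\[
\Phi\leq a-2-2/m-\tau(a^2-a+2)/2.\qedhere
\]
\end{proof}

\section{The Inequalities Imply GIT Stability}\label{suff}

In this section we assume (T), (P) and (E). We fix a stable map and a weighted filtration of $W$.

\subsection{Reduction to a single component}
We first give weights to the branches of the nodes, so that they may be treated like marked points. At a marked point $p=x_i$, put $\alpha_p=\alpha_i$.

\begin{lemma}\label{flow}
One can give a weight $\alpha_p\in(1,1+\tau)$ to each branch of each node joining two components, in such a way that the two weights at a node add up to $2+\tau$, and every component satisfies
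\begin{equation}\label{local}
\tau(e_Y+1-h)=2h-2+\sum_{p\in S}\alpha_p+\beta d_Y .
\end{equation}
\end{lemma}

\begin{proof}
We claim that $|\varphi(Z)|<k_Z/2$ for every proper subcurve $Z$, where $k_Z$ is the number of points in which $Z$ meets its complement. By additivity, and since $\varphi(C)=0$, we may assume that $Z$ and its complement are connected. If $Z$ has invariants $(h,A,d')$, then $\varphi(Z)$ is the mean of $\varphi(h,A,d')$ and $\varphi(h+k_Z-1,A,d')$. When both triples are types of tails, (\ref{T'}) proves the claim.

Otherwise $k_Z\geq2$, and after passing to the complement if necessary, $(h,A,d')$ is degenerate. As $g\ge1$, we have $|\varphi_0|<\frac12$. If $A=\emptyset$, then $\varphi(Z)=(k_Z-2)\varphi_0$ and we are done. If $A=\{i\}$, then $\varphi(Z)=(k_Z-3)\varphi_0+\varphi(1,\{i\},0)$, and we are done when $(1,\{i\},0)$ is a type of tail. This leaves $(g,n,d)=(1,2,0)$, where $k_Z=2$ and $\varphi(Z)=\varphi_i$. There $\varphi_1+\varphi_2=0$, and (P) gives $\varphi_1,\varphi_2>\varphi_0-\frac12>-1$. The claim follows.

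By the max-flow min-cut theorem, the dual graph carries a flow with divergence $\varphi(Y)$ at each vertex $Y$, and of size less than $\frac12$ on each edge. If $\xi_p$ is the flow leaving $Y$ through $p$, take $\alpha_p=1+\tau(\frac12+\xi_p)$.
\end{proof}

Fix an ordering of the components. Filter $V=H^0(Y,L)$ as a quotient of $W$, and $U=H^0(Y,L(-D'))$ as a subquotient. Then $U_t\subset V_t$, and this inclusion may be smaller than $U\cap V_t$. Filter $M=H^0(Y,L^m\otimes H^{\mhat}(-D'))$ as a quotient of $U\otimes\Sym^{m-1}V\otimes H^0(\Pro^r,\OO(\mhat))$. Put
\[
\Phi_Y=(2+\tau)\Bigl(\wt U+\sum_{p\in D'}\rho(p)\Bigr)-\sum_{p\in S}\alpha_p\rho(p)-\frac{\wt M-m\wt U}{\binom m2}.
\]
The filtration of $M$ is contained in the one it inherits as a graded piece of $H^0(C,L^m\otimes H^{\mhat})$. The terms from the nodes cancel when we sum over $Y$. Hence
\begin{equation}\label{sum}
\Phi\geq\sum_Y\Phi_Y .
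\end{equation}
Call $Y$ \emph{trivial} if $U$ has only one weight, and this weight equals $\rho(p)$ for every $p\in D$. If every component is trivial, then all weights of $W$ are equal, because $C$ is connected.

\subsection{A bound for the weight in every degree}
For the rest of Section \ref{suff} we fix $Y$, and write $e,d$ for $e_Y,d_Y$. By (\ref{local}), a shift of all the weights does not change $\Phi_Y$. We may therefore assume that the least weight of $V$ is $0$.

{\bf Notation.} Let $p$ be a point of the normalisation of $Y$. Its Newton polygon is the largest convex non-increasing function $\psi_p$ on $[0,\infty)$ such that $\psi_p(\operatorname{ord}_p\sigma)\leq t$ for all $t$ and all non-zero $\sigma\in V_t$. Thus $\psi_p(0)=\rho(p)$. Put
\[
n_p(t)=\#\{j\in\Z_{\geq0}:\psi_p(j)>t\},\qquad n_p=n_p(0),\qquad B_t=\sum_pn_p(t)\,p .
\]
Every section in $V_t$ vanishes on $B_t$. The support of $B_t$ is exactly the preimage of the set of base points of $V_t$. The following are functions of $t\geq0$, although we suppress the $t$.
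\begin{itemize}
\item Among the base points of $V_t$, there are $\nu$ nodes of $Y$, $s'$ points of $S$, and $b$ other points.
\item $\FF\subset L|_Y$ is the sheaf of sections vanishing on $B_t$. It is a line bundle of degree $y=e-\deg B_t\geq0$ on a partial normalisation of $Y$ of genus $h-\nu$.
\item $\chi=\chi(\FF)=y+1-h+\nu$, and $\delta=e+1-h-\chi=\deg B_t-\nu$.
\item $\chi'$ is $\chi$ minus the number of points of $D'$ which are not base points.
\item $u=\dim U_t$, $v=\dim V_t$ and $\bar v=h^0(\FF)\geq v$.
\item $\gamma$ is the corank of $U_t\to H^0(\Gamma,L)$, where $\Gamma\subset Y$ is the pull-back of a general hyperplane of $\Pro^r$. If $d=0$, then $\gamma=0$.
\end{itemize}
Let $h'=h^1(\OO_Y(-D'))=h+(|D'|-1)_+$. Put $\epsilon=0$ if $h'=0$, and $\epsilon=h'[u\leq2h]+\bar v-v$ otherwise.

\begin{proposition}\label{bound}
We have $\Phi_Y\geq\int R$, where
\[
R=(2+\tau)(\chi'-u)+\tau\delta+b+\sum_{p\in S}(1-\alpha_p)[t<\rho(p)]-\frac2m\epsilon-\frac\beta m\gamma .
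\]
\end{proposition}

\begin{proof}
Note that $\dim U=e+1-h-|D'|>2h$. We work on $Y\times\Spec\Bbbk[[\pi]]$.

{\it Step 1: a general pencil} (cf.\ \cite{M}, \cite{LW} Section 2). Let $\sigma_1,\sigma_2$ be general $\Bbbk$-linear combinations of generators of $\Lambda_V$. They generate a subsheaf $\KK\subset L$ of finite colength $\ell$. At each point of the support of $L/\KK$, they form a reduction of the ideal generated by $\Lambda_V$. The surface is Cohen--Macaulay, so $\ell$ is the sum of the multiplicities of this ideal. Multiplicity may be computed on the normalisation. There the ideal is monomial in $\pi$ and a local parameter at $p$, so its multiplicity is twice the area under $\psi_p$. Hence
\begin{equation}\label{mult}
\ell=\sum_p\Bigl(2\sum_{j\geq0}\psi_p(j)-\psi_p(0)\Bigr)=\int(2\delta-s'-b).
\end{equation}

{\it Step 2: a third section.} Consider the Koszul sequence $0\to L^{-1}\to\OO^2\to\KK\to0$. Twisting by $L(-D')$ and using (\ref{van}), we find
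\begin{equation}\label{kos}
H^0(\KK\otimes L(-D'))\big/\bigl(\sigma_1U[[\pi]]+\sigma_2U[[\pi]]\bigr)=H^1(\OO_Y(-D'))[[\pi]].
\end{equation}
Suppose that $h'>0$. Let $t_0=\int[u\leq2h]$, so that $\dim U_{t_0}>2h$. We claim that for some $\sigma_3\in U_{t_0}$, the module $\sigma_3H^0(\KK)$ maps onto (\ref{kos}).

The image of $H^0(\KK)$ in $H^1(Y,L^{-1})[[\pi]]$ is the kernel of a map to a free module of rank $2h$. So it is a direct summand of corank at most $2h$. The annihilator $\Omega\subset H^0(\omega_Y\otimes L)$ of its reduction modulo $\pi$ thus has dimension at most $2h$. By duality and Nakayama's lemma, we need $\sigma_3\eta\notin\Omega$ for every non-zero $\eta\in H^0(\omega_Y(D'))$.

Here we use the argument of Hopf's lemma. As $Y$ is integral, $(\sigma,\eta)\mapsto\sigma\eta$ defines a morphism on the product of the spaces of lines in $U_{t_0}$ and in $H^0(\omega_Y(D'))$. It pulls $\OO(1)$ back to an ample bundle, so it is finite. The pairs with product in $\Omega$ therefore form a set of dimension less than $2h$. This set cannot dominate the first factor, which proves the claim.

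Both $H^0(\KK)$ and $\Lambda_V$ lie in the lattice of the filtration by the spaces $H^0(\FF)$, taken at integer values of $t$. So $\Lambda_V\cap H^0(\KK)$ has colength at most $\int(\bar v-v)$ in $H^0(\KK)$. Consequently the submodule
\begin{equation}\label{sub}
\sigma_1U[[\pi]]+\sigma_2\Lambda_U+\pi^{t_0}\sigma_3\bigl(\Lambda_V\cap H^0(\KK)\bigr)
\end{equation}
has colength at most $\wt U+\int\epsilon$ in $H^0(\KK\otimes L(-D'))$. If $h'=0$, the same is true with the last summand omitted.

{\it Step 3: higher degrees.} The zero scheme $Z$ of $\sigma_1$ is finite and flat over $\Bbbk[[\pi]]$. On any line bundle on $Z$, multiplication by $\sigma_2$ is injective, with cokernel of length $\ell$. By (\ref{van}), $H^0(\KK\otimes L(-D'))$ restricts onto $\sigma_2H^0(Z,L(-D'))$. Restrict (\ref{sub}) to $Z$ and multiply by $\sigma_2^{j-2}$, where $j\geq2$. We see that the image of $\Lambda_U\Lambda_V^{j-1}$ in $H^0(Z,L^j(-D'))$ has colength at most $\wt U+\int\epsilon+(j-1)\ell$.

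The kernel of restriction to $Z$ is $\sigma_1H^0(L^{j-1}(-D'))$, and $\Lambda_U\Lambda_V^{j-1}$ contains $\sigma_1\Lambda_U\Lambda_V^{j-2}$. By induction,
\[
\wt H^0(Y,L^m(-D'))\leq m\wt U+\binom m2\ell+(m-1)\int\epsilon .
\]

{\it Step 4: twisting by $H$.} Choose a section in $V_0$ and a linear form on $\Pro^r$ which vanish nowhere on $\Gamma$. Multiplying $U$ by their powers shows that the quotient $H^0(\Gamma,L^m\otimes H^j)$ has weight at most $\int\gamma$. The kernel of restriction to $\Gamma$ is $H^0(Y,L^m\otimes H^{j-1}(-D'))$ times a linear form. So each twist by $H$ raises our bound by at most $\int\gamma$, and
\[
\frac{\wt M-m\wt U}{\binom m2}\leq\ell+\int\Bigl(\frac2m\epsilon+\frac\beta m\gamma\Bigr).
\]
Finally, $\wt U+\sum_{D'}\rho(p)=\int(\delta+\chi'-u)$. Substitute these and (\ref{mult}) into the definition of $\Phi_Y$.
\end{proof}

{\it Remark.} Steps 1--4 use neither (T), (P) nor (E). For the trivial filtration they show that products span $M$, and hence that (\ref{hilb}) is surjective. The inequality $\dim U>2h$ can fail only for an elliptic tail with $a=3$. That is a plane cubic, for which the spanning is clear.

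We shall control $\gamma$ as follows.

\begin{lemma}\label{corank}
Let $d\geq1$, let $S'\subset S$, and put $N=\lfloor(e-|S'|-2h+1)/d\rfloor$. Then $N\geq1$. A subspace of codimension $j$ in $H^0(Y,L(-S'))$ has corank at most $j/N$ on a general $\Gamma$.
\end{lemma}

\begin{proof}
We have $e-s-2h+1=(a-1)\kappa+cd-1\geq d$, so $N\geq1$. The space $H^0(Y,L(-S'))$ restricts onto the sections over $N$ disjoint general divisors $\Gamma$, because the kernel sheaf has degree at least $2h-1$. The $N$ coranks therefore add up to at most $j$.
\end{proof}

\subsection{Rational components meeting their predecessors at most once}

\begin{proposition}\label{rational}
If $h=0$ and $|D'|\leq1$, then $\Phi_Y\geq0$, with equality only if $Y$ is trivial.
\end{proposition}

\begin{proof}
We show that $R\geq0$, with equality only if $B_t=0$ and $U_t=U$. Here $\epsilon=0$ and $u\leq\chi'$. Let $S'$ be the union of $D'$ with the base points in $S$. Let $\delta'$ be the codimension of $U_t$ in $H^0(L(-S'))$, so that $\delta'=\delta-s'+\chi'-u$. Let $\Delta$ be the sum of the positive numbers $1+\tau-\alpha_p$ over the base points in $S$. Then
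\[
R=2(\chi'-u)+b+\tau\delta'+\Delta-\beta\gamma/m .
\]
This settles the case $d=0$, so let $d\geq1$. Since nodes have weight greater than $1$, equation (\ref{local}) gives
\begin{equation}\label{beta}
\beta d\leq\tau(e+1-s')+\Delta+2-|S'| .
\end{equation}
In Lemma \ref{corank} we have $2Nd\geq e+2-|S'|\geq e+1-s'$ and $N\gamma\leq\delta'$. Multiply (\ref{beta}) by $\gamma/2d\leq\frac12$ to obtain
\[
R\geq2(\chi'-u)+b+\frac\Delta2-(2-|S'|)\frac{\gamma}{2d}.
\]
This proves our assertion if $|S'|\geq2$ or $\chi'>u$. It also does so if $\chi'=u$ and $b>0$; for if moreover $S'=\emptyset$, then $u\geq1$ and so $\gamma<d$. If $\chi'=u$ and $B_t=0$, then $U_t=U$ and $R=0$.

There remains the case in which $S'=\{p\}$, the point $p$ is the only base point, and $U_t=H^0(L(-\delta p))\neq0$. Then $\delta'=e-u$, $\gamma=(d-u)_+$ and $\Delta>0$. We may assume that $\gamma>0$, so $d\geq2$. Now $(0,\emptyset,1)$ is a type of tail, and (T) gives $\beta>1$. As $e\geq d$, we have $\delta'/e\geq\gamma/d$. By (\ref{beta}),
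\[
\tau\delta'+\Delta>\frac\gamma d(\tau e+\Delta)\geq\gamma\Bigl(\beta-\frac1d\Bigr)\geq\frac{\beta\gamma}2 ,
\]
and so $R>0$.
\end{proof}

\subsection{Elliptic tails}
From now on $g\geq1$, so $a\geq4$ and (\ref{taubound}) holds. Put $\iota=h^1(\FF)$. Clifford's theorem holds for line bundles on integral nodal curves, and gives
\begin{equation}\label{cliff}
\iota\leq(h-\nu-y/2)_+ .
\end{equation}
When $h=1$, it follows that $\iota=1$ on an interval $[0,\lambda)$, where $y=\nu=0$, and that $\iota=0$ elsewhere. If $\lambda>0$, then $\nu=0$ for all $t$, and by convexity
\begin{equation}\label{lambda}
\sum_pn_p=e,\qquad\psi_p(n_p-i)\geq i\lambda\quad(0\leq i\leq n_p).
\end{equation}

The next proposition is where the precise form of (E) is needed.

\begin{proposition}\label{elliptic}
Suppose that $h=1$, $d=0$, $S=\{p\}$, $a\leq8$ and $m\geq20$. Then $\Phi_Y\geq0$, with equality only if $Y$ is trivial.
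\end{proposition}

\begin{proof}
We have $L|_Y=\OO(ap)$, $\alpha_p=\tau a$ and $\tau>1/8>2/m$. Choose a basis $w_0,w_2,w_3,\ldots,w_a$ of $V$, with $w_i$ vanishing to order $a-i$ at $p$, and weights $r_i$, as follows. The members lying in $U$ are adapted to the filtration of $U$ and have their weights there. If $D'=\{p\}$, we take $w_a\in V_{\rho(p)}$ and $r_a=\rho(p)$.

This basis defines a filtration $V'$ with $V'_t\subset V_t$. Let $\Phi'$ be the value of $\Phi_Y$ for the data $D'=\emptyset$, $U=V=V'$. Then $\Phi_Y\geq\Phi'+\alpha_p(r_a-\rho(p))$, and $r_a\geq\rho(p)$. This is clear if $D'=\emptyset$, and follows on splitting off $w_a^m$ if $D'=\{p\}$. So we may assume that $D'=\emptyset$ and $U=V=V'$, and must show that $\Phi_Y>0$ unless the $r_i$ are all equal.

{\it Case 1: $r_0$ is the least weight.} Write $r_i=r_0+i\xi+r'_i$, where $\xi\geq0$, every $r'_i\geq0$, and $r'_0=r'_j=0$ for some $j\geq2$. Let $w=w_2w_{j-1}$ if $j\geq3$, and $w=w_0w_3$ if $j=2$. Consider $w_a^m$ together with the following monomials, for $0\le l<m$:
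\[
w_0^{m-1-l}w_j^lw_i\ \ (i<j),\qquad w_0^{m-1-l}w_j^{l-1}w\ \ (l\geq1),\qquad w_i^{m-l}w_{i+1}^l\ \ (j\leq i<a).
\]
Their index sums are $0,2,3,\ldots,ma$, so they form a basis of $M$. Replacing $\wt M$ by their total weight gives a linear form $\Psi$ with $\Phi_Y\geq\Psi(r)$.

The form $\Psi$ vanishes on constants. On the vector $r_i=i$ it takes the value $a-2-2/m-\tau(a^2-a+2)/2$, which is positive by (E). The coefficient of $r_i$ is $2+\tau$ for $0<i<j$, is $\tau$ for $j<i<a$, and is $1+\tau-\alpha_p$ for $i=a>j$, except that $2/m$ must be subtracted for each factor $w_i$ of $w$. As $a\geq4$, the section $w_a$ is not such a factor. So all these coefficients are positive. Thus $\Psi(r)>0$ unless $\xi=0$ and $r'=0$.

{\it Case 2: $r_0$ is not the least weight.} We apply Proposition \ref{bound}. Using $\chi=\bar v-\iota$ and $[v\leq2]\leq[\bar v\leq2]+\bar v-v$, we find
\[
R\geq b-2\iota+(\bar v-v)+\Bigl(\tau(a-\bar v)-(\alpha_p-1)[t<\rho(p)]-\frac2m[\bar v\leq2]\Bigr).
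\]
The last bracket is zero if $\bar v=a$, and positive otherwise. Since $v<a$ for small $t$, it is enough to show that $\int b\geq2\lambda$. Suppose $\lambda>0$. Then $V_0$ is spanned by a single section, with divisor $B_0$, and this section is not a multiple of $w_0$. So $n_p\leq a-2$, and (\ref{lambda}) gives $\int b=\sum_{p'\neq p}\rho(p')\geq2\lambda$.
\end{proof}

\subsection{The remaining components}
For other components $R$ can be negative when $t$ is small. Convexity of the Newton polygons will show that larger values of $t$ make up the loss. Put
\[
z=y+s'+2\nu,\qquad\theta=z+b=e-\sum_p(n_p(t)-1)_+,\qquad\Theta=\int(e-\theta).
\]
Note that $1\le\theta\le e$. For $1\leq i<e$, let $T_i=\int[\theta\leq i]$, so that $\Theta=\sum T_i$.

\begin{lemma}\label{super}
For $1\le K\leq e$ and $1\le i<e$, we have
\[
\int(K-\theta)_+\leq\frac{K(K-1)}{e(e-1)}\Theta,\qquad T_i\leq\frac{\Theta}{e-i}.
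\]
If $2i<e$, then also $T_i\leq2i\Theta/(e(e-2i))$.
\end{lemma}

\begin{proof}
We have
\[
\theta(t)=\Bigl(e-\sum_pn_p\Bigr)+\sum_p\#\{0\leq i<n_p:\psi_p(n_p-i)\leq t\}.
\]
The function $i\mapsto\psi_p(n_p-i)$ is convex and vanishes at $0$, so it is superadditive. Hence $\theta(t+t')\leq\theta(t)+\theta(t')$, and $T_{i+j}\geq T_i+T_j$ whenever $i+j<e$.

Pairing $T_i$ with $T_{j+1-i}$ gives $jT_{j+1}\geq2(T_1+\cdots+T_j)$. So $(T_1+\cdots+T_j)/(j(j+1))$ is non-decreasing in $j$, which is the first inequality. The other two follow from $\Theta\geq T_i\sum_{j=0}^{e-1}\lfloor j/i\rfloor$.
\end{proof}

We now use an ordering together with its reverse, and mark the corresponding objects with $+$ and $-$. Note that $D$ is the disjoint union of the two sets $D'$.

\begin{proposition}\label{general}
Suppose that $h\geq1$ or $k\geq2$, and that $m\geq20$ or $a\geq100$. Then $\Phi^+_Y+\Phi^-_Y\geq0$, with equality only if $Y$ is trivial for both orderings.
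\end{proposition}

\begin{proof}
By Proposition \ref{elliptic}, we may assume that $a\geq9$ if $(h,s,d)=(1,1,0)$. Let $\bar R=(R^++R^-)/2$. We first prove that $\int\bar R\geq0$.

{\it Step 1: averaging.} Let $k'$ be the number of points of $D$ which are not base points. Put $\chi^0=\chi-k'$ and $u^0=\dim(U^+_t\cap U^-_t)$. Then
\[
(\chi'-u)^++(\chi'-u)^-\geq(\chi-v)+(\chi^0-u^0),
\]
because $u^++u^-\leq v+u^0$. We have $\chi-v=(\bar v-v)-\iota$, and the resulting multiple of $\bar v-v$ in $\bar R$ is non-negative.

If $d=0$, let $\zeta=0$. Otherwise take $S'=S$ in Lemma \ref{corank}, and let $\zeta=\beta/(mN)$. The sections in $U^+_t\cap U^-_t$ which vanish on $S$ have codimension at most $\delta-s'+\chi^0-u^0$ in $H^0(L(-S))$. So $\beta\gamma^\pm/m$ is at most $\zeta$ times this number. We have $Nd\geq(a-1)\kappa$, and $\beta d\leq\tau(e+1)$ by (\ref{local}). Hence $\zeta\leq\frac{(a+1)\tau}{(a-1)m}$, and
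\begin{equation}\label{zeta}
\zeta<\tau/2\ \text{ if }m\geq20,\qquad\zeta<0.52\,\tau\ \text{ if }a\geq100 .
\end{equation}
Let $q=2h+(s-1)_+$, which is at least the sum of the two numbers $h'$. Since $\alpha_p<1+\tau$ and $\delta-s'\geq e-z$, we obtain
\begin{equation}\label{avg}
\bar R\geq(\tau-\zeta)(e-z)+b-\Bigl(1+\frac\tau2\Bigr)\iota-\Bigl(1+\frac\tau2-\zeta\Bigr)(u^0-\chi^0)-\frac qm[u^0\leq2h].
\end{equation}

{\it Step 2: the error terms.} Let $K=2h+s$ if $h\geq1$, and $K=s-1$ if $h=0$. Let $z_0=4h+s-1\geq K$. Let $\iota'$ be $h^1$ of the subsheaf of $\FF$ vanishing on $D$, so that $u^0-\chi^0\leq\iota'$. We claim that
\[
\iota+\iota'\leq(K-z)_+ .
\]
If $h\geq1$ and $y\leq2(h-\nu)$, this follows from (\ref{cliff}), since $\iota'\leq\iota+k'$ and $k'\leq s-s'$. Otherwise $\iota=0$, and duality gives $\iota'\leq(2(h-\nu)-1-y+k')_+$, which suffices.

Next, $\nu\leq h$ gives $\chi^0\geq z-s+1-2h$. So if $u^0\leq2h$, then $\chi^0-u^0\geq z-z_0$. The coefficient $1+\tau/2-\zeta$ is at least $\frac12$, and (\ref{avg}) becomes
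\begin{equation}\label{F}
\bar R\geq(\tau-\zeta)(e-z)+b-\Bigl(1+\frac\tau2\Bigr)(K-z)_+-F(z),
\end{equation}
where $F(z)=\bigl(\frac qm-\frac12(z-z_0)_+\bigr)_+$. At integers, $F(z)\leq\frac qm[z\leq z_1]$, where $z_1=z_0+\lfloor2q/m\rfloor$.

{\it Step 3: the case $a\geq100$.} We have $K,q\leq3\kappa$ and $z_1\leq8\kappa$. Thus $\frac\tau2(K-z)_+\leq0.02\,\tau(e-z)$. The function $(K-z)_++F(z)$ has slopes in $[-1,0]$, so the term $b$ allows us to replace $z$ by $\theta$:
\[
\bar R\geq0.46\,\tau(e-\theta)-(K-\theta)_+-\tfrac32\kappa[\theta\leq8\kappa].
\]
As $\tau e>\kappa$, Lemma \ref{super} gives $\int\bar R\geq(0.46-0.09-0.29)\kappa\Theta/e\geq0$.

{\it Step 4: the case $m\geq20$.} Now $1+\tau-\zeta\geq1+\tau/2$. So in (\ref{F}) we may replace $z$ by $\theta$ and drop $b$. By Lemma \ref{super}, it is enough to prove that
\begin{equation}\label{crit}
\Bigl(1+\frac\tau2\Bigr)\frac{K(K-1)}{e-1}+\frac{qe}{20(e-z_1)}\leq(\tau-\zeta)e .
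\end{equation}
Dividing by $a\tau>1$, we see that this holds if
\[
Q:=\Bigl(1+\frac1{2a}\Bigr)\frac{K(K-1)}{a\kappa-1}+\frac{qa\kappa}{20(a\kappa-z_1)}\leq\Bigl(1-\frac\zeta\tau\Bigr)\kappa .
\]
The quantity $Q$ decreases as $a$ increases.

If $d\geq1$, then $K,q\leq\kappa$ and $z_1\leq2.1\kappa$. So $Q\leq(0.29+0.11)\kappa$, which suffices by (\ref{zeta}).

If $d=0$ and $\kappa\geq3$, then $K\leq\kappa+2$, $q\leq1.5\kappa$, and $z_0=2\kappa+3-s\leq2.75\kappa$. For $\kappa=3$ the last two bounds use that $s$ is odd. So $z_1\leq2.9\kappa$, and $Q\leq(0.69+0.28)\kappa$.

If $d=0$ and $\kappa\leq2$, the values are as follows.
\[
\begin{array}{c|c|c|ccc|c}
(h,s)&\kappa&a\geq&K&q&z_1&Q\leq\\ \hline
(0,3)&1&4&2&2&2&0.95\\
(1,1)&1&9&3&2&4&0.98\\
(0,4)&2&4&3&3&3&1.21\\
(1,2)&2&5&4&3&5&1.77\\
(2,0)&2&6&4&4&7&1.67
\end{array}
\]
When $(h,s)=(2,0)$ we have $C=Y$ and $\tau=2/(2a-1)$, so (E) excludes $a=4$. For $a=5$, inequality (\ref{crit}) reads $2+2\tau/3\leq10\tau$. This holds strictly at $\tau=2/9$.

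{\it Step 5: the case $(h,s,d)=(1,2,0)$, $a=4$.} Here $e=8$ and $\frac14<\tau<\frac13$. Put $\varrho=[k'=2\text{ and }z\leq2]$. We claim that $u^0-\chi^0\leq\iota+\varrho$. This is clear if $k'=0$. If $k'\geq1$, then $u^0\leq\bar v-1$, so $u^0-\chi^0\leq\iota+k'-1$. If $k'=2$ and $z\geq3$, then $\iota'=0$. This proves the claim.

If $\lambda=0$, then (\ref{F}) therefore holds with $K=3$, and Step 4 applies with $Q\leq1.37$. So let $\lambda>0$, and put $X=\tau\Theta+(1+\tau)\int b$. By (\ref{avg}) and Step 2,
\[
\int\bar R\geq X-\Bigl(1+\frac\tau2\Bigr)\Bigl(2\lambda+\int\varrho\Bigr)-\frac3{20}\int[z\leq5].
\]
The last term is at most $\frac3{20}(T_5+\int b)\leq X/5$, by Lemma \ref{super}. We show that the middle term is at most $4X/5$. Let $n_S=\sum_{p\in S}n_p$.

Suppose $n_S\geq3$. Then $y\geq3$ whenever $k'=2$, so $\varrho=0$. By (\ref{lambda}), each $p\in S$ contributes at least $\binom{n_p}2\lambda\geq(3n_p-6)\lambda$ to $\Theta$, and $\int b\geq(8-n_S)\lambda$. As $1+\tau\geq3\tau$, we get $X\geq12\tau\lambda$. Hence $(2+\tau)\lambda\leq9\tau\lambda\leq3X/4$.

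Suppose $n_S\leq2$. Then $\int b\geq6\lambda$. If $\varrho=1$ at $t$, then no base point lies in $S$, and $\deg B_t\geq6$. Each base point has $n_p-n_p(t)\leq2$, so $\rho(p)\geq n_pt/3$ by convexity. Thus $\int b\geq2t$, and it follows that $\int\varrho\leq\frac12\int b$. The middle term is then at most $\frac56(1+\frac\tau2)\int b\leq4X/5$.

{\it Step 6: equality.} After (\ref{zeta}) was established, the argument used only strict inequalities on $\tau$. It therefore still gives $\int\bar R\geq0$ if $\tau$ is replaced, in the formula for $R$, by a slightly smaller $\tau'$, with $\alpha_p$ and $\beta$ unchanged. The coefficient of $\tau$ in $\int R$ is $\wt U+\sum_{D'}\rho(p)$. Hence
\[
\Phi_Y^++\Phi_Y^-\geq(\tau-\tau')\Bigl(\wt U^++\wt U^-+\sum_{p\in D}\rho(p)\Bigr).
\]
All the weights here are non-negative, so the right side vanishes only if $Y$ is trivial for both orderings.
\end{proof}

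\section{The Construction Finished}\label{finish}

\subsection{Statement of theorems}
We keep the standing assumptions of Section \ref{comp}, and $e,d$ again denote the total degrees. The numbers $\alpha_i,\beta,\tau$ are defined by (\ref{tau}).

\begin{theorem}\label{main}
Let $m,\mhat\geq m_3$ and $m'_1,\ldots,m'_n\geq1$. For the linearisation $L_{m,\mhat,m'_1,\ldots,m'_n}$, the following are equivalent:
\begin{enumerate}
\item[(i)] the inequalities {\rm(T)}, {\rm(P)} and {\rm(E)} hold;
\item[(ii)] $\bar J^{ss}=\bar J^s=J$ over $\Spec\Z$;
\item[(iii)] $\bar J^{ss}=J$ over some algebraically closed field.
\end{enumerate}
When they hold, $\bar J\dblq SL(W)\cong\Maps$ as schemes over $\Spec\Z$.
\end{theorem}

\begin{theorem}\label{finite}
Let $m\geq2$ and $\mhat,m'_i\geq0$, and work over any algebraically closed field. If every stable map has a stable Hilbert point, then {\rm(T)}, {\rm(P)} and {\rm(E)} hold. The converse is true if $g=0$, or $m\geq20$, or $a\geq100$.
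\end{theorem}

\begin{corollary}\label{least}
A linearisation satisfying the conditions of Theorem \ref{main} exists if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $g=0$ and $a\geq1$;
\item[(ii)] $g\geq1$, $n+d>0$ and $a\geq4$;
\item[(iii)] $n=d=0$ and $a\geq5$.
\end{enumerate}
\end{corollary}

Case (iii) recovers results of \cite{G,HM}. We stress that Theorem \ref{main} decides when the semistable points are exactly the $a$-canonical models of stable maps. It does not exclude that some other quotient, parametrising different embedded curves, is abstractly isomorphic to $\Maps$.

\subsection{Proofs}
\begin{proof}[Proof of Theorem \ref{finite}]
Necessity is Proposition \ref{necessary}. For the converse when $g=0$, apply Proposition \ref{rational} to every term of (\ref{sum}). When $g\geq1$, add (\ref{sum}) for an ordering and for its reverse. Apply Proposition \ref{rational} to the components with $h=0$ and $k=1$, and Proposition \ref{general} to the others. In both cases $\Phi\geq0$. Equality forces every component to be trivial, and hence all the weights to be equal.
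\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (ii) implies (iii). If (iii) holds, then every semistable point has finite stabiliser, so every semistable point is stable. Theorem \ref{finite} then gives (i).

Assume (i). By Theorem \ref{finite}, every geometric point of $J$ is stable. Let $x\in\bar J^{ss}$. As $J$ is dense, there is a map from the spectrum of a discrete valuation ring to $\bar J^{ss}$, sending the closed point to $x$ and the generic point into $J$. By Theorem \ref{ao}, after an extension of the ring the generic stable map extends to a family of stable maps. Embedding this family gives a second map, with values in $J$. Its generic point lies in the same geometric orbit as that of the first.

The quotient is separated, so the two closed points have the same image in it. One of them is stable, so by Theorem \ref{sesh} they lie in the same geometric orbit. Thus $x\in J$. The open subschemes $J$ and $\bar J^{ss}$ of $\bar J$ have the same points, which proves (ii).

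It follows that $\bar J\dblq SL(W)$ is a categorical quotient of $J$. The coarse moduli scheme of $[J/PGL(W)]$ is another, so the two are isomorphic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{least}]
We saw in Section \ref{range} that $a\geq4$ is necessary when $g\geq1$. If $n=d=0$, then $\tau=2/(2a-1)$ and $\varphi=0$. So (T) holds, and (E) reads $m(a^2-4a)>4a-2$. This gives (iii).

In the other cases it is enough to find positive real $\alpha_i,\beta$ satisfying the inequalities with the term $4/m$ omitted. For the conditions are open, and we may approximate by (\ref{tau}) with $m$ large. We specify these numbers through (\ref{phis}), subject to $\varphi(C)=0$. Condition (P) says that $\varphi_i-\varphi_0>-\frac12$.

If $g=0$, take $\varphi=0$. If $g\geq1$ and $n+d>0$, choose
\[
-\frac1{4g-2}<\varphi_0<0,\qquad\varphi_i=\varphi_H=-\frac{(2g-2)\varphi_0}{n+d}.
\]
Then $|\varphi(h,A,d')|\leq(2g-1)|\varphi_0|<\frac12$, and (P) holds. Also $\tau<2/(2a-1)$, while $2(a^2-a+2)\leq(2a-1)(2a-4)$ for $a\geq4$. This gives (E).
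\end{proof}

{\it Remark.} As an example, take $\overline{\mathcal{M}}_{g,n}$ with $g\geq1$ and $n\geq2$. Let $a=4$ and let all the $\alpha_i$ equal $\alpha$. The strongest instance of (\ref{T'}) comes from the type $(g,\emptyset,0)$, and it implies (P). The three conditions reduce to
\[
\frac{7m}{2(m-1)}<\frac{7(g-1)+4n}{2g-2+n\alpha}<\frac72+\frac1{4g-2}.
\]
This interval for $\alpha$ is non-empty exactly when $m\geq14g-5$. It never contains $\alpha=\frac{2a}{2a-1}=\frac87$, the value on which the range of \cite{BS} is centred as $m\to\infty$.

\begin{thebibliography}{99}

\bibitem{AO}
D.~Abramovich and F.~Oort.
Stable maps and Hurwitz schemes in mixed characteristics.
In {\em Advances in algebraic geometry motivated by physics}, volume 276 of {\em Contemp. Math.}, pages 89--100. Amer. Math. Soc., 2001.

\bibitem{B}
E.~Baldwin.
A GIT construction of moduli spaces of stable maps in positive characteristic.
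{\em J. London Math. Soc. (2)}, 78:107--124, 2008.

\bibitem{BS}
E.~Baldwin and D.~Swinarski.
A geometric invariant theory construction of moduli spaces of stable maps.
{\em Int. Math. Res. Pap.}, 2008, Art. ID rpn004. arXiv:0706.1381.

\bibitem{BFMV}
G.~Bini, F.~Felici, M.~Melo and F.~Viviani.
{\em Geometric invariant theory for polarized curves}, volume 2122 of {\em Lecture Notes in Mathematics}. Springer, 2014.

\bibitem{GJM}
N.~Giansiracusa, D.~Jensen and H.-B.~Moon.
GIT compactifications of $M_{0,n}$ and flips.
{\em Adv. Math.}, 248:242--278, 2013.

\bibitem{G}
D.~Gieseker.
{\em Lectures on moduli of curves}. Tata Institute of Fundamental Research, Bombay, 1982.

\bibitem{HM}
D.~Hyeon and I.~Morrison.
Stability of tails and 4-canonical models.
{\em Math. Res. Lett.}, 17:721--729, 2010.

\bibitem{LW}
J.~Li and X.~Wang.
Hilbert--Mumford criterion for nodal curves.
{\em Compos. Math.}, 151:2076--2130, 2015.

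\bibitem{M}
D.~Mumford.
Stability of projective varieties.
{\em Enseign. Math. (2)}, 23:39--110, 1977.

\bibitem{Se}
C.~S.~Seshadri.
Geometric reductivity over arbitrary base.
{\em Adv. Math.}, 26:225--274, 1977.

\bibitem{Sw}
D.~Swinarski.
GIT stability of weighted pointed curves.
{\em Trans. Amer. Math. Soc.}, 364:1737--1770, 2012. arXiv:0801.1288.

\end{thebibliography}
\end{document}
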